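\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\tw}{{\mathbf{tw}}}

\newcommand{\defparproblem}[4]{
  \vspace{3mm}
\noindent\fbox{
  \begin{minipage}{0.96\textwidth}
  \begin{tabular*}{\textwidth}{@{\extracolsep{\fill}}lr} #1 & {\bf Parameter:} #3 \\ \end{tabular*}
  {\bf Input:} #2 \\
  {\bf Question:} #4
  \end{minipage}
  }
  \vspace{3mm}
}

\begin{document}

\title{Large Euler Subgraphs: A Short Proof and a Polynomial Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An Euler graph is a connected graph with no vertex of odd degree. In {\sc Large Euler Subgraph} one has to decide whether a graph has an induced Euler subgraph on $k$ or more vertices. Fomin and Golovach proved that for undirected graphs this takes linear time for every fixed $k$. The heart of their proof is that NO-instances have treewidth $2^{O(k^2)}$. We give a short proof of their theorem. Its combinatorial part is self-contained and uses no Ramsey theory, and it improves the treewidth bound to $k^8$.
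\end{abstract}

\section{Introduction}
Euler's characterization makes it easy to tell whether a graph can be traversed by a single circuit: one checks connectivity and the parities of the degrees. Searching for a subgraph with this property is much harder. The parameterized study of such questions goes back to Cai and Yang~\cite{CaiY11}, and the deletion variants were investigated further by Cygan et al.~\cite{CyganMPPS11}. Finding an induced Euler subgraph on \emph{exactly} $k$ vertices is W[1]-hard~\cite{FominG12}. In~\cite{FominG13}, Fomin and Golovach relaxed the size requirement as follows.

\defparproblem{{\sc Large Euler Subgraph}}{An undirected graph $G$ and a positive integer $k$}{$k$}{Is there a set of $k$ or more vertices that induces an Euler graph in $G$?}

Their main theorem says that this problem is fixed parameter tractable, and in fact solvable in linear time for each fixed $k$. The proof has three steps. First, a 2-connected NO-instance has bounded degree. Second, a graph of bounded degree without long induced cycles has bounded treewidth; this is quoted from Kosowski et al.~\cite{KosowskiLNS12}. Third, the problem is easy when the treewidth is bounded. Nearly all the work lies in the first step. It starts from Ramsey's theorem, bounds the number of disjoint paths of length at most $\ell$ between two vertices by a recursively defined function of $\ell$, and then analyzes a tree of shortest paths according to its depth and its degrees.

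A treewidth bound can also be deduced from a later theorem of Wei{\ss}auer~\cite{Weissauer19}, by which large treewidth forces a long induced cycle or a large complete bipartite subgraph. (Extensions were found by Bonnet~\cite{Bonnet24} and by Chudnovsky and Maier~\cite{ChudnovskyM26}.) The deduction is quick, but the proof behind it is not. In addition to the second step above, it uses a structure theorem for graphs without highly inseparable vertex sets and a case of the theorem of K\"uhn and Osthus on induced subdivisions~\cite{KuhnO04}.

\medskip\noindent\textbf{Our results.}
We keep the three steps and replace the first one by a greedy argument. Given a vertex $u$ of a NO-instance, we pick $k$ maximal induced Euler subgraphs through $u$, one after another and disjoint apart from $u$. Any further induced cycle through $u$ is adjacent to all $k$ of them but has fewer than $k$ vertices. So one of its vertices has two neighbors in their union, and there are few such vertices. We obtain a small set meeting all cycles through $u$, and the degree bound follows at once. All the bounds become polynomial (Table~\ref{tabl:bounds}); we know of no earlier polynomial bound on the treewidth.

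\begin{table}[ht]
\begin{center}
{\small
\begin{tabular}{|l|c|c|}
\hline
& Fomin and Golovach~\cite{FominG13} & This paper\\
\hline
Common neighbors of two vertices & $2^{O(k)}$ & $2k^2$, Lemma~\ref{lem:common}\\
\hline
Degree in a 2-connected graph & $2^{O(k^2)}$ & $k^7$, Lemma~\ref{lem:deg}\\
\hline
Treewidth & $2^{O(k^2)}$ & $k^8$, Lemma~\ref{lem:tw}\\
\hline
\end{tabular}
\caption{Upper bounds for NO-instances of {\sc Large Euler Subgraph}.}\label{tabl:bounds}
}
\end{center}
\end{table}

The new ingredients are this greedy argument and the use of Gallai's partition theorem in place of Ramsey's theorem. The parity observation in Lemma~\ref{lem:theta}, the idea of combining cycles through one vertex, and the final algorithm come from~\cite{FominG13}. Counting the vertices with two neighbors in a set is the device of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KovariST54}. The second step is known~\cite{BodlaenderT97,KosowskiLNS12,Seymour16}. We include its proof, which is the path argument of Gy\'arf\'as~\cite{Gyarfas87} as used in~\cite{KosowskiLNS12,Seymour16}. Thus the only results we quote without proof are the algorithmic theorems of Bodlaender and Courcelle, both of which are also used in~\cite{FominG13}.

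Section~\ref{sec:defs} fixes the terminology and states the classical tools. We bound the degrees in Section~\ref{sec:deg} and the treewidth in Section~\ref{sec:tw}, and we give the algorithm in Section~\ref{sec:alg}.

\section{Basic definitions and preliminaries}\label{sec:defs}

\noindent
{\bf Graphs.}
All graphs are finite, simple and undirected. For a set $X$ of vertices of a graph $G$, we write $G[X]$ for the subgraph it induces, $N(X)$ for the set of vertices outside $X$ with a neighbor in $X$, and $N[X]$ for $X\cup N(X)$. We abbreviate $N(\{v\})$ to $N(v)$. The set $X$ is \emph{connected} if it is non-empty and $G[X]$ is connected. The \emph{components} of $X$ are the vertex sets of the components of $G[X]$. Two sets are \emph{anticomplete} if they are disjoint and no edge joins them. A path may consist of one vertex.

\medskip
\noindent
{\bf Even graphs.}
A graph is \emph{even} if all its degrees are even, and an \emph{Euler graph} is a connected even graph. In particular, a single vertex is an Euler graph. We recall a theorem of Gallai, together with its well-known proof by linear algebra.

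\begin{theorem}[Gallai, see {\cite[Problem~5.17]{Lovasz93}}]\label{thm:gallai}
The vertices of any graph can be partitioned into two sets, possibly empty, each of which induces an even graph.
\end{theorem}

\begin{proof}
Over $\mathrm{GF}(2)$, let $L$ be the Laplacian matrix and let $d$ be its diagonal, the vector of degrees. As $L$ is symmetric, $y^Td=y^TLy=0$ for every $y\in\ker L$, and so $d=Lx$ for some $x$. Split the vertices according to the value of $x$. Then $(Lx)_v$ counts, modulo 2, the neighbors of $v$ in the other part. Since $(Lx)_v=d_v$, the vertex $v$ has an even number of neighbors in its own part.
\end{proof}

\medskip
\noindent
{\bf Treewidth.}
A \emph{tree decomposition} of $G$ assigns a \emph{bag} of vertices to each node of a tree. The two ends of every edge must share a bag, and the bags containing any given vertex must form a non-empty subtree. The \emph{width} is the largest size of a bag minus one, and the \emph{treewidth} $\tw(G)$ is the smallest possible width.

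Formulas of \emph{counting monadic second-order logic} (CMSOL) may quantify over vertices and vertex sets, and may test equality, membership, adjacency, and the size of a set modulo a constant.

\begin{theorem}[\cite{Bodlaender96}]\label{thm:bod}
For each fixed $t$, there is a linear-time algorithm that, given $G$, either returns a tree decomposition of width at most $t$ or correctly reports that $\tw(G)>t$.
\end{theorem}

\begin{theorem}[\cite{Courcelle90}]\label{thm:cour}
For each fixed $t$ and each fixed CMSOL sentence $\varphi$, one can decide in linear time whether a graph, given with a tree decomposition of width at most $t$, satisfies $\varphi$.
\end{theorem}

\section{Large Euler subgraphs}\label{sec:main}

Throughout Sections~\ref{sec:deg} and~\ref{sec:tw}, we fix an integer $k\geq 3$ and a graph $G$ such that
\begin{center}
\emph{every induced Euler subgraph of $G$ has fewer than $k$ vertices.}
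\end{center}

\subsection{Bounding the degrees}\label{sec:deg}

We begin with two observations about pairs of vertices.

\begin{lemma}\label{lem:theta}
Let $x\neq y$ be vertices, and let $A_1,\ldots,A_r\subseteq V(G)\setminus\{x,y\}$ be pairwise anticomplete connected sets, each meeting both $N(x)$ and $N(y)$. Then $r<k$.
\end{lemma}

\begin{proof}
Suppose that $r\geq k$, and let $P_i$ be a shortest path in $G[A_i]$ from $N(x)$ to $N(y)$. Let $H$ be the subgraph induced by $x$, $y$ and the vertices of $P_1,\ldots,P_k$. Every vertex of these paths has degree two in $H$, while $x$ and $y$ have equal degrees and exactly one neighbor on each path. Hence $H$ or $H-V(P_k)$ is an Euler graph. Both have more than $k$ vertices, a contradiction.
\end{proof}

\begin{lemma}\label{lem:common}
Any two distinct vertices have fewer than $2k^2$ common neighbors.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:gallai}, the common neighbors can be split into two sets that induce even graphs. Each set has fewer than $k$ components by Lemma~\ref{lem:theta}. Each component induces an Euler graph, and so has fewer than $k$ vertices.
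\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:deg}
If $C$ is a connected set and $u\notin C$, then $u$ has at most $k^7$ neighbors in $C$.
\end{lemma}

\begin{proof}
Call a set $F\subseteq C$ a \emph{flower} if $G[F\cup\{u\}]$ is an Euler graph. The empty set is a flower, every flower has fewer than $k$ vertices, and the union of two anticomplete flowers is a flower.

For $i=1,\ldots,k$ in turn, let $F_i$ be an inclusion-maximal flower in $C\setminus(F_1\cup\ldots\cup F_{i-1})$. Put $X=F_1\cup\ldots\cup F_k$, and let $Z$ consist of $X$ and all vertices of $C$ with at least two neighbors in $X$. Since $|X|<k^2$, Lemma~\ref{lem:common} gives
$$|Z|\leq |X|+2k^2\binom{|X|}{2}\leq k^2|X|^2<k^6.$$

\medskip
\noindent
{\bf Claim A. } {\it Each component of $C\setminus Z$ contains at most one neighbor of $u$.}

\begin{proof}[Proof of Claim~A]
Otherwise, let $P$ be a shortest path in $G[C\setminus Z]$ joining two distinct neighbors of $u$. Together with $u$ it forms an induced cycle, so $V(P)$ is a flower disjoint from $X$. By the maximality of $F_i$, there is an edge between $V(P)$ and $F_i$ for each of the $k$ values of $i$. But $P$ has fewer than $k$ vertices, so two of these edges have the same end in $P$. This end belongs to $Z$, a contradiction.
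\end{proof}

If $Z=\emptyset$, we are done by Claim~A. Otherwise, as $C$ is connected, every component of $C\setminus Z$ is adjacent to some $z\in Z$. By Lemma~\ref{lem:theta} applied to $u$ and $z$, each $z\in Z$ is adjacent to at most $k-1$ of the components that contain a neighbor of $u$. Therefore $u$ has at most $|Z|+(k-1)|Z|\leq k^7$ neighbors in $C$.
\end{proof}

\subsection{Bounding the treewidth}\label{sec:tw}

An induced cycle is an Euler graph, so $G$ has no induced cycle on $k$ or more vertices. At this point one could finish as in~\cite{FominG13}, by applying the bound of Kosowski et al.~\cite{KosowskiLNS12} to each block of $G$. For completeness we give the argument directly.

\begin{lemma}\label{lem:tw}
$\tw(G)\leq k^8$.
\end{lemma}

\begin{proof}
Let $P=v_1,\ldots,v_r$ be an induced path and let $C$ be a connected set disjoint from it. Call $(P,C)$ \emph{good} if $N(C)\cap V(P)=\{v_r\}$ and every other vertex of $N(C)$ has a neighbor on $P$. We show by induction on $|C|$ that if $(P,C)$ is good, then $G[N[C]]$ has a tree decomposition of width at most $k^8$ with a bag containing $N(C)$. This suffices. Indeed, we may assume that $G$ is connected. For any vertex $v$ and each component $C$ of $V(G)\setminus\{v\}$, the pair $(v,C)$ is good, and the resulting decompositions can be attached to the bag $\{v\}$.

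Let $(P,C)$ be good, and put $S=N(v_r)\cap C$ and $B=N(C)\cup S$. Every $x\in B\setminus\{v_r\}$ lies outside $P$ and has a neighbor on $P$; let $v_i$ be the last such neighbor. If $i<r$, then $x\in N(C)$. In this case the subpath $v_i,\ldots,v_r$, a shortest $(v_r,x)$-path with its internal vertices in $C$, and the edge $\{x,v_i\}$ form an induced cycle. So in all cases $v_i$ is among the last $k$ vertices of $P$. Moreover, each $v_j$ has at most $k^7$ neighbors in $B$, by Lemma~\ref{lem:deg} applied to the connected set $N[C]\setminus\{v_j\}$. Hence $|B|\leq k^8+1$.

Now let $C'$ be any component of $C\setminus S$. Then $N(C')\subseteq B$, and no vertex of $P$ has a neighbor in $C'$. Since $C$ is connected and $S\neq\emptyset$, some $w\in S$ has a neighbor in $C'$. The path $P'=v_1,\ldots,v_r,w$ is induced, and $(P',C')$ is good. By induction, $G[N[C']]$ has a tree decomposition of width at most $k^8$ with a bag containing $N(C')$. Joining this bag to a new bag $B$, for all components $C'$ (if there are any), yields the required decomposition of $G[N[C]]$.
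\end{proof}

\subsection{The algorithm}\label{sec:alg}

We can now derive the theorem of Fomin and Golovach~\cite[Theorem~2]{FominG13}.

\begin{theorem}\label{thm:main}
For every fixed positive integer $k$, there is a linear-time algorithm for {\sc Large Euler Subgraph} on undirected graphs.
\end{theorem}

\begin{proof}
The case $k=1$ is trivial, and $k=2$ is equivalent to $k=3$ because no Euler graph has exactly two vertices. (If a single vertex is not regarded as an Euler graph, then $k=1$ is also equivalent to $k=3$.) So let $k\geq 3$, and run the algorithm of Theorem~\ref{thm:bod} on the input graph $G$ with $t=k^8$.

If $\tw(G)>k^8$, the answer is YES by Lemma~\ref{lem:tw}. Otherwise we have a tree decomposition of width at most $k^8$. We apply Theorem~\ref{thm:cour} to the CMSOL sentence stating that there is a vertex set $U$ such that
\begin{itemize}
\item $U$ contains $k$ distinct vertices,
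\item for every non-empty proper subset $Y$ of $U$, some vertex of $Y$ is adjacent to a vertex of $U\setminus Y$, and
\item for every $v\in U$, there is a set $Y$ of even size whose elements are exactly the neighbors of $v$ in $U$.
\end{itemize}
This sentence holds precisely for the YES-instances.
\end{proof}

We close with two remarks. First, a solution can also be produced. Given a YES-instance, consider the vertices one at a time, and delete a vertex whenever the remaining graph is still a YES-instance. The final graph is a YES-instance none of whose proper induced subgraphs is one, so it is itself an Euler graph on at least $k$ vertices. This takes one call of the algorithm per vertex.

Second, we have not tried to optimize the exponent in Lemma~\ref{lem:tw}. The complete graph on $k-1$ vertices shows that the bound cannot be smaller than $k-2$, and it would be interesting to know whether a linear bound holds.

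\end{document}
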